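# Proper homotopy classes of gradient vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient vector fields on a disc are classified up to gradient homotopy by their degree, but the degree does not classify proper gradient fields on $\mathbb R^n$. We determine the proper gradient homotopy classes for $n\le 3$ and in the limit $n\to\infty$. In dimension three they correspond to two-coloured finite trees. For every $n\ge 4$ there are continuum many classes with the same Conley index. In the limit, the complete invariant is a sublevel set of the potential, in general an infinite complex, taken up to maps with contractible mapping cone. It follows that the stable Conley index is a complete invariant once quadratic forms may be added.

*Mathematics Subject Classification*: 55P57, 37B30, 57R80.

*Keywords*: Proper homotopy, gradient vector field, Conley index, wild link, thickening.

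## Introduction

Topological methods in nonlinear analysis study an equation through deformations that keep its solutions in a bounded set. When the equation is variational, it is natural to require that the deformation be variational too. In finite dimensions this leads to the following notion. A *proper gradient field* is a proper map $\nabla f\colon\mathbb R^n\to\mathbb R^n$, with $f$ of class $C^1$. A *proper gradient homotopy* is a proper continuous map $\mathbb R^n\times I\to\mathbb R^n$ all of whose stages are gradients. This paper concerns the set $\mathcal G_n$ of the resulting homotopy classes.

On a disc the corresponding problem was solved by Parusiński [Pa]: two gradient fields without zeros on the boundary are gradient homotopic if and only if they have the same degree. The degree also suffices if the domain may vary during the deformation [BN]. However, Starostka [Sta] found proper gradient fields on $\mathbb R^n$ which are properly homotopic, but not through gradients. The obstruction comes from the Conley index [Co] of the set of bounded orbits of $-\nabla f$, which we denote by $\operatorname{Ind}(f)$. This leaves the problem of determining $\mathcal G_n$, and in particular of deciding whether the Conley index is a complete invariant.

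The condition $|\nabla f|\to\infty$ is tied to the Euclidean metric, so it survives neither diffeomorphisms nor cutting and pasting. We therefore enlarge the class of proper gradient fields to a class of *Lyapunov pairs*, which make sense on any manifold, and we show that this does not change the set of homotopy classes. We then attach to each pair its *sublevel space* $S(f)=\{f\le -R\}$, with $R$ large. Its suspension is the Conley index. Our first result is the following.

**Theorem 0.1.**

1. *The Conley index is injective on $\mathcal G_2$. Its values are $S^0$, $S^2$ and the finite wedges of circles, including the point.*
2. *$\mathcal G_3$ is in bijection with the isomorphism classes of finite trees whose vertices carry signs, adjacent vertices having opposite signs. The Conley index records only the number of vertices of each sign.*
3. *For every $n\ge4$, $\mathcal G_n$ has continuum many elements with Conley index $S^2\vee S^2\vee S^3$.*

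For a fixed $n\ge 4$ we do not obtain a list of all the classes. We do obtain a complete answer in the limit along the maps $\mathcal G_n\to\mathcal G_{n+1}$ induced by $f(x)\mapsto f(x)+y^2$.

Let $\mathcal K$ be the class of countable, finite dimensional CW-complexes, possibly empty, which become contractible after attaching finitely many cells. Write $Y\sim Y'$ if there are maps $Y\to Z\leftarrow Y'$ in $\mathcal K$ whose mapping cones are contractible. Homotopy pushouts show that this is an equivalence relation. For finite complexes, these are the maps that define Vogel's localization [LD].

**Theorem 0.2.** *The sublevel space induces a bijection*
$$\varinjlim_n\ \mathcal G_n\ \xrightarrow{\ \cong\ }\ \mathcal K/\!\sim .$$

Thus the complete invariant is a desuspension of the Conley index. It cannot always be represented by a finite complex, because the examples of Theorem 0.1(3) remain distinct in the limit. Those examples come from links with one wild point, and they are distinguished by a $2$-adic zero of the $\eta$-function of Kojima and Yamasaki [KY]. The idea that a wild link can make this function irrational is due to Melikhov [Me].

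Finally, when negative squares may be added as well, only the stable Conley index remains. This is Corollary 3.5.

Section 1 introduces Lyapunov pairs. Section 2 establishes the invariance of the sublevel space. The two theorems are proved in Section 3.

## 1. Lyapunov pairs

We may work with smooth functions throughout. Indeed, a proper gradient homotopy $H$ is the $x$-gradient of the continuous function $F(x,t)=\int_0^1\langle H(sx,t),x\rangle\,ds$. Convolution and a partition of unity give a smooth $G$ with $|\nabla_xG-H|<1$. Moreover, the segment between two proper gradient fields at bounded distance is a proper gradient homotopy.

**Definition 1.1.** A *Lyapunov pair* on a smooth manifold $M$ without boundary consists of a smooth function $f$ and a complete vector field $\xi$ such that $\xi f\ge1$ outside a compact set $K$. A *homotopy* of pairs is a smooth family $(f_t,\xi_t)$, $t\in I$, of pairs with a common $K$.

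We regard a homotopy as a pair on $M\times I$, and we write $\varphi_s$ for the flow of $\xi$.

**Remark 1.2.**

(i) Multiplying $\xi$ by a function with values in $(0,1]$ preserves completeness. So, up to homotopy, a pair may be *normalized*, meaning that $\xi f=1$ outside a compact set, again called $K$.

(ii) Two pairs which agree outside a compact set are homotopic. So are two pairs on $\mathbb R^n$ with the same function and with bounded fields. In both cases linear interpolation gives the homotopy.

(iii) Every orientation preserving diffeomorphism of $\mathbb R^n$ is isotopic to the identity. Hence a pair on an oriented manifold diffeomorphic to $\mathbb R^n$ defines a homotopy class of pairs on $\mathbb R^n$.

(iv) The *stabilization* of $(f,\xi)$ is the pair $\bigl(f+y^2,\ \xi+y(1+y^2)^{-1/2}\partial_y\bigr)$ on $M\times\mathbb R$. Stabilization preserves homotopies and boundedness of the field.

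**Lemma 1.3.** *Let $C\supset K$ be compact and let $R>0$. The union $C_R$ of the orbit segments which meet $C$ and lie in $\{|f|\le R\}$ is relatively compact.*

*Proof.* A point of $C_R$ is joined to $C$ by a segment in $\{|f|\le R\}$ whose interior misses $K$. That segment has duration at most $2R$. Thus $C_R\subset\varphi([-2R,2R]\times C)$. $\square$

If $\nabla f$ is proper, the bounded field $\xi_f=2\nabla f/(1+|\nabla f|^2)$ makes $(f,\xi_f)$ a Lyapunov pair.

**Proposition 1.4.** *The assignment $\nabla f\mapsto(f,\xi_f)$ is a bijection from $\mathcal G_n$ onto the set of homotopy classes of Lyapunov pairs on $\mathbb R^n$. It is compatible with stabilization.*

*Proof.* Given a pair $(f,\xi)$, call a smooth function $g$ *steep* if $\xi g\ge1$ outside a compact set and $\xi g/|\xi|\to\infty$. Steep functions form a convex set, and $|\nabla g|\ge\xi g/|\xi|$. Hence their gradients are proper and all lie in one class of $\mathcal G_n$.

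We show that steep functions exist. Fix $R>\max_K|f|$. Choose a smooth $h\ge0$ which vanishes on $K_R$ and satisfies $h\ge(1+|x|)\,|\xi|$ outside a compact set. Write $h=h_++h_-$, with $h_\pm\ge0$ smooth, $h_+=0$ on $\{f\le-R\}$ and $h_-=0$ on $\{f\ge R\}$. Put
$$g(x)=f(x)+\int_{-\infty}^0h_+(\varphi_sx)\,ds-\int_0^\infty h_-(\varphi_sx)\,ds .$$

If $h_+(y)\ne0$, the forward orbit of $y$ misses $K$. Otherwise $f$ would increase from $f(y)>-R$ until the first point of $K$, and $y$ would lie in $K_R$. Consequently the first integrand vanishes for $|s|\ge f(x)+R$. The second integral is treated symmetrically. Therefore $g$ is smooth and $\xi g=\xi f+h$, so $g$ is steep.

The same construction on $\mathbb R^n\times I$ shows that the class of $\nabla g$ depends only on the homotopy class of $(f,\xi)$. This defines the inverse map. Indeed, if $\nabla f$ is proper, then $f$ itself is steep for $\xi_f$. Conversely, $(f,\xi)$ is homotopic to $(g,\xi)$ by linear interpolation. Normalizing $(g,\xi)$ produces a bounded field, so this pair is homotopic to $(g,\xi_g)$. Compatibility with stabilization follows from Remark 1.2(ii) and (iv). $\square$

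We now identify the two sets. The next lemma shows that orbits which miss $K$ can be pushed to infinity.

**Lemma 1.5.** *Let $(f,\xi)$ be a pair on an oriented manifold $N\cong\mathbb R^n$. Let $M\subset N$ be an open $\xi$-invariant set containing $K$, with $M\cong\mathbb R^n$. Then the pair and its restriction to $M$ define the same element of $\mathcal G_n$.*

*Proof.* Identify $M$ with $\mathbb R^n$ and exhaust it by round closed balls $D_1\subset D_2\subset\cdots$ centred at $0$, with $K\subset D_1$. By the disc theorem [Pl], there are diffeomorphisms $h_i\colon M\to N$ which agree with the inclusion on $D_i$.

The diffeomorphism $k=h_i^{-1}h_{i+1}$ fixes $D_i$. It is isotopic to the identity relative to $D_i$, through the maps $k(sx)/s$. Concatenating these isotopies gives a smooth family of diffeomorphisms $H_t\colon M\to N$, $0\le t<1$, which on each compact set eventually equals the inclusion. Let $H_1$ be the inclusion.

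The pairs $H_t^*(f,\xi)$, $t\in I$, form a smooth family with the common compact set $K$. They are all complete, the last one because $M$ is invariant. $\square$

## 2. The sublevel space

In this section all pairs are normalized and $R>\max_K|f|$.

**Definition 2.1.** The *sublevel space* of a pair $(f,\xi)$ on $M$ is $S=S(f)=\{f\le-R\}$. We also write $S^+=\{f\ge R\}$ and $\Sigma=\{f=-R\}$.

The flow identifies $S$ with $\Sigma\times(-\infty,0]$, so its homotopy type does not depend on $R$.

Every orbit crosses each of the levels $\pm R$ at most once, and an orbit which misses $K$ is mapped by $f$ diffeomorphically onto $\mathbb R$. By Lemma 1.3, the points of $\Sigma$ whose orbits meet $K$ form a relatively compact set. Let $A\subset\Sigma$ be a compact submanifold of codimension zero containing the closure of this set in its interior. The flow then gives a decomposition into closed submanifolds
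$$M=U\ \cup_{\partial A\times\mathbb R}\ (\Sigma\setminus\operatorname{int}A)\times\mathbb R .\tag{2.1}$$
On the second piece, $f$ is the last coordinate and $\xi$ is the corresponding coordinate field.

The *block* $B=U\cap\{|f|\le R\}$ is compact, by Lemma 1.3 applied to $K\cup A$. It is a cobordism from $A$ to a manifold $A^+$, trivial along $\partial A$. By (2.1), $M$ deformation retracts onto $S\cup_AB$, and also onto $S^+\cup_{A^+}B$.

Suppose that $M=\mathbb R^n$. Then $S$ has the homotopy type of a complex in $\mathcal K$, and $B/A$ is homotopy equivalent to the unreduced suspension of $S$. If $\xi$ is a positive multiple of $\nabla f$, then $(B,A)$ is an index pair for the bounded orbits of $-\nabla f$. Thus $\operatorname{Ind}(f)$ is the suspension of $S$.

Intersection numbers in $B$ give a pairing
$$\widetilde H_{k-1}(S)\times\widetilde H_{n-k-1}(S^+)\ \cong\ H_k(B,A)\times H_{n-k}(B,A^+)\longrightarrow\mathbb Z ,\tag{2.2}$$
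which does not change when $A$ is enlarged.

During a homotopy, topology may enter the sublevel space from infinity. The following result controls this.

**Theorem 2.2.** *Consider a homotopy of pairs on $\mathbb R^n$. Let $S_I\subset\mathbb R^n\times I$ be its sublevel space, with slices $S_t$. Then the inclusions $S_0\to S_I\leftarrow S_1$ have contractible mapping cones. The same holds for $S^+$, and the induced isomorphisms in homology preserve the pairing (2.2).*

*Proof.* On the total level set $\Sigma_I$ choose a proper smooth function $\sigma\ge0$ which vanishes at the points whose orbits meet $K\times I$. Given $t_0$, let $c>0$ be a regular value of $\sigma|\Sigma_{t_0}$. By properness, $c$ is a regular value of $\sigma|\Sigma_t$ for all $t$ near $t_0$.

Let $J$ be any compact interval of such parameters. The blocks $B_t$ over $A_t=\Sigma_t\cap\{\sigma\le c\}$ form a compact manifold with corners $B_J$, all of whose strata submerse onto $J$. By Ehresmann's theorem, $B_J$ is a trivial bundle of cobordisms. Hence, for $t\in J$,
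$$\mathbb R^n\times J\ \simeq\ S_J\cup B_J\ \simeq\ S_J\cup_{S_t}(S_t\cup B_t).$$
As $S_t\cup B_t$ is contractible, the last space is equivalent to the mapping cone of $S_t\to S_J$. This cone is therefore contractible. The argument for $S^+$ is the same, and the triviality of $B_J$ shows that (2.2) is constant on $J$.

Now divide $I$ into finitely many such intervals. Maps with contractible mapping cone are closed under composition and homotopy pushout, and the theorem follows. $\square$

A map with contractible mapping cone is an integral homology equivalence. By the five lemma, it also induces isomorphisms in homology with any *nilpotent* local coefficients, that is, coefficients having a finite filtration with constant quotients.

**Lemma 2.3.** *If $\nabla f$ is proper, then $S(f+y^2)\simeq S(f)$ and $S(f-z^2)\simeq\operatorname{Ind}(f)$.*

*Proof.* For the first equivalence, contract the $y$ coordinate.

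For the second, let $V_\pm$ be the part of $\{f-z^2<-R\}$ where $\pm z>0$ or $f<-R$. These open sets project onto $\mathbb R^n$ with intervals as fibres. Any such projection of an open set has a section, by a partition of unity, and is then a homotopy equivalence by linear interpolation. So $V_+$ and $V_-$ are contractible. Their intersection is $\{f<-R\}\times\mathbb R$, so their union is equivalent to the suspension of $S(f)$. $\square$

## 3. Classification of proper gradient fields

We begin with low dimensions. Let $\gamma\colon S^{n-1}\to\mathbb R$ be smooth with $0$ as a regular value. Then $f_\gamma(x)=|x|^2\gamma(x/|x|)$ has proper gradient. The functions $\gamma$ with given positive and negative regions form a convex set. Hence the class of $\nabla f_\gamma$ depends only on the isotopy class of this decomposition of the sphere.

**Lemma 3.1.** *For $n=2,3$, every element of $\mathcal G_n$ is represented by some $\nabla f_\gamma$.*

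*Proof.* The manifold $\Sigma$ has dimension at most two, and its homology is finitely generated because $\widetilde H_{k-1}(\Sigma)\cong H_k(B,A)$. So we may choose $A$ with $\Sigma\setminus\operatorname{int}A=\partial A\times[0,\infty)$. Let $s$ be the last coordinate of this collar, extended $\xi$-invariantly by (2.1).

Choose a smooth nondecreasing function $\beta(s)$ which vanishes near $0$ and equals $s$ for $s\ge1$. Extend it by zero over $U$, and put
$$\rho=f^2+\beta^2,\qquad \theta=f\xi+\beta\,\partial_s .$$
The function $\rho$ is proper, since blocks are compact. For $c$ large, on $\{\rho\ge c\}$ we have
$$\rho\le\theta\rho\le3\rho,\qquad\theta f=f,\qquad[\theta,\xi]=-\xi .$$

Thus, if $D=\{\rho\le c\}$, the flow of $\theta$ identifies $\mathbb R^n\setminus\operatorname{int}D$ with $\partial D\times[0,\infty)$. It follows that $\partial D$ is connected, and simply connected if $n=3$. So $\partial D$ is a sphere, and $D$ is a ball by the Schoenflies theorem.

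After an orientation preserving diffeomorphism, $D$ is the unit ball and $\theta$ is the Euler field outside it. There $f=|x|\gamma(x/|x|)$, where $\gamma=f|\partial D$, and $\xi$ is homogeneous of degree zero, hence bounded. At a zero of $\gamma$, the field $\xi$ is tangent to $\partial D$ and $\xi\gamma=1$. So $0$ is a regular value of $\gamma$.

Finally, outside $D$ the gradients of $g_t=|x|^{1+t}\gamma(x/|x|)$, $t\in I$, are bounded away from zero. Extend the pairs $(g_t,\nabla g_t/|\nabla g_t|^2)$ smoothly over $D$. By Remark 1.2(ii), they join $(f,\xi)$ to the class of $\nabla f_\gamma$. $\square$

The next two lemmas provide the examples in dimension four.

**Lemma 3.2.** *Let $\ell\subset\mathbb R^3$ be a smooth properly embedded line and $L$ a smooth circle disjoint from it. There is a pair on $\mathbb R^4$ whose sublevel space is homotopy equivalent to $\mathbb R^3\setminus(\ell\cup L)$.*

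*Proof.* Take disjoint, properly embedded closed tubes $D^2\times\mathbb R$ and $D^2\times S^1$ around $\ell$ and $L$, with their product metrics. Let $r$ be the radius in $D^2$. Let $s$ be the coordinate along $\ell$ on the first tube, and set $s=0$ on the second. Put $\kappa=\exp(-r^2/(1-r^2))$ in the open tubes and $\kappa=0$ elsewhere. On $\mathbb R^3\times\mathbb R$, with last coordinate $w$, define
$$f=w+\kappa\,(w^2+s^2).$$

We claim that over the tubes the gradient of $f$, for the product metric, is bounded away from zero outside a compact set. Suppose that $|\partial_wf|<1/2$ and $|\partial_sf|<1$. Then $1/4<\kappa|w|<3/4$ and $\kappa|s|<1/2$. If $r\le1/2$, this confines the point to a compact set. If $r>1/2$, then $|\kappa'|\ge\kappa$, so $|\partial_rf|\ge\kappa w^2\ge1/16$. This proves the claim.

Outside that compact set, let $\xi=\nabla f/|\nabla f|^2$ over the tubes and $\xi=\partial_w$ elsewhere, and extend $\xi$ smoothly. Over each tube the field is bounded and tangent to the boundary, so it is complete.

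The set $\{f<-R\}$ projects to $\mathbb R^3$ with intervals as fibres. Where $\kappa>0$, we have $\min_wf=\kappa s^2-1/(4\kappa)$. So the image of the projection is the complement of two closed subtubes, whose radius is a continuous function of $s$ with values in $(0,1)$. This image is homotopy equivalent to $\mathbb R^3\setminus(\ell\cup L)$. $\square$

Let $\mathbb Z_2$ denote the $2$-adic integers. For $\zeta\in2\mathbb Z_2$ and $k\ge1$, consider the finite rings
$$\Lambda=(\mathbb Z/2^k)[a]\big/\bigl(a^2-(2-\zeta)a+1\bigr),\qquad\Lambda'=\Lambda[\delta]/(\delta^2).$$
In $\Lambda$ we have $(a-1)(a^{-1}-1)=\zeta$, so $a-1$ is nilpotent.

Let $Y$ be a connected space with an ordered basis $\mathbf b$ of $H_1(Y)\cong\mathbb Z^2$. Letting the two basis elements act by $a$ and $1+\delta$ makes $\Lambda'$ a nilpotent local system on $Y$. Define
$$V(Y,\mathbf b)=\bigl\{\zeta\in2\mathbb Z_2\setminus\{0\}\ :\ \#H_2(Y;\Lambda')=\#\Lambda'\ \text{ for all }k\bigr\}.$$
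This set is preserved by homology equivalences which respect the bases.

**Lemma 3.3.** *There are continuum many $\zeta$ for which some space $Y=\mathbb R^3\setminus(\ell\cup L)$, with its basis $\mathbf b$ of meridians, satisfies $V(Y,\mathbf b)=\{\zeta\}$.*

*Proof.* Fix a sequence $e=(e_j)_{j\ge-1}$ in $\{1,2\}$ with $e_{-1}=e_0=e_1=1$.

Start with a coordinate axis of $\mathbb R^3$ and unknots $U_j$, $j\ge-1$, lying in a locally finite family of disjoint balls which miss the axis. Choose a second locally finite family of disjoint balls. The $j$-th of these is to meet the link in three parallel arcs, belonging to the axis, $U_j$ and $U_{j+1}$. In that ball insert the pure braid in which the strand of $U_j$ runs $e_j$ times along the commutator of the meridians of the other two strands.

Each braid becomes trivial when any one of its strands is deleted. In particular, the $U_j$ still form a locally finite split unlink. Hence $+1$ surgery on all the $U_j$ with $j\ne0$ gives $\mathbb R^3$ again. In this new $\mathbb R^3$, let $\ell$ be the axis, let $L=U_0$, and put $Y=\mathbb R^3\setminus(\ell\cup L)$.

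Before the surgery, the complement of the axis has universal cover $\mathbb R^3$, with deck transformation $a$, and each $U_j$ lifts to it. Let $c_{ij}\in\mathbb Z[a^{\pm1}]$ be the equivariant linking numbers of the lifts, with zero framings. They depend only on the axis, $U_i$ and $U_j$. Therefore $c_{ij}=0$ unless $|i-j|=1$. The commutator gives $c_{j,j+1}=e_j(a-1)$, up to a unit $\pm a^m$. As $c_{ji}(a)=c_{ij}(a^{-1})$, in $\Lambda$ we have
$$c_{j,j+1}\,c_{j+1,j}=e_j^2\zeta .$$

In $H_1(Y;\Lambda)$, the lifted longitudes and meridians satisfy $\lambda_j=\sum_ic_{ji}\mu_i$. The surgery adds the relations $\lambda_j+\mu_j=0$ for $j\ne0$. Define $u_j\in1+\zeta\,\mathbb Z[[\zeta]]$, $j\ge1$, by the continued fraction
$$u_j=1-e_j^2\zeta/u_{j+1},$$
and set $d_j=u_j\mu_j+c_{j,j-1}\mu_{j-1}$. The relations with $j\ge1$ then read
$$d_j=-c_{j,j+1}\,u_{j+1}^{-1}\,d_{j+1}.$$
Since $a-1$ is nilpotent, $d_1=0$. Also $\mu_{-1}=-c_{-1,0}\mu_0$. We conclude that
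$$\lambda_0=-\zeta\,(1+u_1^{-1})\,\mu_0 .\tag{3.1}$$

The inclusion of a meridian into $X=\mathbb R^3\setminus\ell$ is a homology equivalence. So $H_i(X;\Lambda)=0$ for $i\ge2$. The exact sequence of $(X,Y)$ then shows that $H_3(Y;\Lambda)=0$, that $H_2(Y;\Lambda)$ is free on the torus $T$ around $L$, and that $\mu_0$ spans a free submodule of $H_1(Y;\Lambda)$.

The connecting homomorphism of the coefficient sequence $0\to\Lambda\xrightarrow{\delta}\Lambda'\to\Lambda\to0$ sends $T$ to $\pm\lambda_0$, as one sees on the standard cell structure of the torus. Thus $\#H_2(Y;\Lambda')=\#\Lambda'$ if and only if $\lambda_0=0$. By (3.1), a nonzero $\zeta$ belongs to $V(Y,\mathbf b)$ exactly when $u_1(\zeta)=-1$, that is, when
$$\zeta=2u_2(\zeta).$$

The right hand side is a contraction of $2\mathbb Z_2$. So there is a unique solution $\zeta_e$, and it has valuation one. This solution determines $e$. Indeed, it gives $u_2=\zeta_e/2$. Once $u_j$ is known, the valuation of $1-u_j$ determines $e_j$, and the continued fraction then determines $u_{j+1}$. $\square$

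*Proof of Theorem 0.1.* (1) By Lemma 3.1, it suffices to consider a function $\gamma$ on the circle. It is positive, or negative, or has $2k$ zeros with $k\ge1$, and this determines the class. The respective Conley indices are $S^0$, $S^2$ and a wedge of $k-1$ circles. They are pairwise different.

(2) To a function $\gamma$ on $S^2$ associate the tree whose vertices are the components of $\{\gamma\ne0\}$, with their signs, and whose edges are the circles of $\gamma^{-1}(0)$. Every signed tree occurs. The tree determines the decomposition up to an orientation preserving diffeomorphism of $S^2$, because the boundary circles of a planar surface can be permuted arbitrarily by such diffeomorphisms. It therefore determines the decomposition up to isotopy. By Lemma 3.1, we get a surjection from the signed trees onto $\mathcal G_3$.

To prove injectivity, we recover the tree from the data that Theorem 2.2 shows to be invariant. The vertices are the components of $S$ and $S^+$, and (2.2) is the linking pairing in $S^2$. Let $P$ be a vertex and let $Q,Q'$ be vertices of the opposite sign. By Alexander duality, $P$ separates $Q$ from $Q'$ if and only if some class in $H_1(P)$ pairs nontrivially with $Q-Q'$.

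Now $Q$ and $Q'$ have a common neighbour exactly when a single vertex of the opposite sign separates them, and that vertex is the neighbour. This recovers every edge with an endpoint of degree at least two. It therefore recovers every tree with at least three vertices. Smaller trees are determined by their signed vertices.

If there are $p\ge1$ negative and $q\ge1$ positive vertices, then $S$ has $p$ components and first Betti number $q-1$. The Conley index is then a wedge of $p-1$ circles and $q-1$ two-spheres. The two trees with one vertex give $S^0$ and $S^3$.

(3) Apply Lemma 3.2 to the spaces $Y_e$ of Lemma 3.3, and stabilize $n-4$ times. The sublevel space is still equivalent to $Y_e$. Its reduced homology is $\mathbb Z^2$ in degree one and $\mathbb Z$ in degree two, so its suspension is $S^2\vee S^2\vee S^3$.

If $e$ and $e'$ give the same class, then $Y_e\sim Y_{e'}$ by Theorem 2.2. Hence $\{\zeta_{e'}\}=V(Y_e,\mathbf b')$ for one of the countably many bases $\mathbf b'$ of $H_1(Y_e)$. Each class thus arises from only countably many sequences, and there are continuum many classes. $\square$

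For Theorem 0.2 we need the uniqueness of stable thickenings, due to Mazur [Ma] and Wall [W]. We recall the argument in the relative form that we use.

**Lemma 3.4.** *Let $B,B'$ be compact $m$-dimensional cobordisms on $A$, trivial along $\partial A$ and built with handles of index at most $n$, where $m\ge2n+6$. Suppose that there is a simple homotopy equivalence $B\to B'$ relative to $A$, covered by a stable isomorphism of tangent bundles which is the identity over $A$. Then there is a diffeomorphism $B\to B'$ relative to $A$, compatible with these data and with the product structures along $\partial A$.*

*Proof.* Embed $B$ in $B'$ one handle at a time. By general position, the core of each handle can be embedded off the part already constructed. The bundle isomorphism frames its normal bundle, since we are in the stable range.

Let $C$ be the complementary cobordism. The dual handles of $B$ and $B'$ have index at least three. So, componentwise, both ends of $C$ have the same fundamental group as $C$, $B$ and $B'$. By excision and duality, $C$ is an $s$-cobordism, and hence a product. $\square$

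We also use Stallings' theorem [St]: if $N$ is a contractible open manifold of dimension $m\ge4$, then $N\times\mathbb R$ is diffeomorphic to $\mathbb R^{m+1}$. By a *framing* we mean a stable trivialization of the tangent bundle.

*Proof of Theorem 0.2.* The map is well defined by Theorem 2.2 and Lemma 2.3.

We first prove surjectivity. A complex $Y\in\mathcal K$ is homotopy equivalent to a locally finite complex of finite dimension. For all large $m$, it is therefore equivalent to an open set $\Omega\subset\mathbb R^{m-1}$. Realize the finitely many cells which make $Y$ contractible by handles attached to $\Omega\times I$ along $\Omega\times1$. For $m$ large this can be done inductively. The attaching spheres embed by general position, their normal bundles are trivial, and each handle can be attached so that the framing extends over it.

Adding open collars gives a contractible open manifold. It carries a pair given by the product coordinate outside a compact set, and its sublevel space is equivalent to $Y$. The stabilization of this pair is a pair on $\mathbb R^{m+1}$.

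We now prove injectivity. Let $\nabla f$ and $\nabla f'$ be proper on $\mathbb R^n$, and let $S(f)\to Z\leftarrow S(f')$ have contractible mapping cones. After compactly supported perturbations, $f$ and $f'$ are Morse functions. Stabilize both pairs to $\mathbb R^m$, with $m$ large. The Morse indices remain at most $n$. The new level set $\Sigma_m$ of the first pair is diffeomorphic to $\Sigma\times\mathbb R^{m-n}$, by the map $(x,y)\mapsto(\varphi_{-|y|^2}x,y)$.

Choose an open set $\Omega\subset\mathbb R^{m-1}$ equivalent to $Z$. For $m$ large, the map $\Sigma\to\Omega$ is homotopic to an embedding. Both manifolds are framed, so the normal bundle is trivial. A suitable trivialization gives an open embedding $\Sigma_m\subset\Omega$ which preserves the framings up to homotopy. With the notation of (2.1), put
$$N=U\ \cup_{\partial A\times\mathbb R}\ (\Omega\setminus\operatorname{int}A)\times\mathbb R .$$

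This manifold carries a pair with level set $\Omega$, and it contains $\mathbb R^m$ as an open invariant subset containing $K$. It has a framing which extends that of $\Omega$. Moreover, $N$ is equivalent to the mapping cone of $\Sigma_m\to\Omega$, so it is contractible. By Stallings' theorem and Lemma 1.5, the stabilized pair on $N\times\mathbb R$ represents the image of $\nabla f$ in $\mathcal G_{m+1}$.

Construct $N'$ from $f'$ in the same way, with the same $\Omega$ and the same $R$. By Remark 1.2(ii), it suffices to find an orientation preserving diffeomorphism $N\to N'$ which matches the two pairs outside a compact set.

For a large compact $A\subset\Omega$, let $B_A$ and $B'_A$ be the two blocks. The spaces $\Omega\cup_AB_A$ and $\Omega\cup_AB'_A$ are contractible, so they are homotopy equivalent relative to $\Omega$. The equivalence, its inverse and the two homotopies involve only finitely many cells outside $\Omega$. After enlarging $A$, they therefore restrict to a homotopy equivalence $B_A\to B'_A$ relative to $A$.

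Enlarge $A$ once more, so that the old block $B'_A$ is null-homotopic in the new one. By the sum formula, the Whitehead torsion of the extended equivalence vanishes. The framings of $N$ and $N'$ agree over $A$, so Lemma 3.4 gives a diffeomorphism of the blocks relative to $A$.

By uniqueness of collars, we may assume that this diffeomorphism respects the flow coordinates near the boundary. Extend it by the identity on $(\Omega\setminus\operatorname{int}A)\times\mathbb R$, and along the flow on the rest of $N$. This is the required diffeomorphism. $\square$

We end with the exact sense in which the Conley index is a complete invariant.

**Corollary 3.5.** *Let $\nabla f$ and $\nabla g$ be proper gradient fields on $\mathbb R^n$. The following are equivalent:*

1. *$\operatorname{Ind}(f)$ and $\operatorname{Ind}(g)$ are stably homotopy equivalent.*
2. *For some nondegenerate quadratic form $Q$ in additional variables, $\nabla(f+Q)$ and $\nabla(g+Q)$ are joined by a proper gradient homotopy.*

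*If $\operatorname{Ind}(f)\simeq\operatorname{Ind}(g)$, then $Q$ can be taken of index one.*

*Proof.* By Lemma 2.3, adding a form of index $p$ suspends the Conley index $p$ times. So (2) implies (1).

Conversely, suppose that the $k$-fold suspensions of the two indices are homotopy equivalent. By Lemma 2.3, these suspensions are the sublevel spaces obtained from $f$ and $g$ by subtracting $k+1$ squares. By Theorem 0.2, the resulting fields become homotopic after adding enough positive squares. The last assertion is the case $k=0$. $\square$
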